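\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Abel equation and the composition conjecture]{Center problem, Abel equation and the composition conjecture via Frobenius descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The composition conjecture states that a polynomial Abel equation has a center only if the primitives $P$ and $Q$ of its quadratic and cubic coefficients factor through a polynomial identifying the two endpoints. It is known to fail when $\deg Q=2\deg P$. It is proved here for $\deg Q<2\deg P$ whenever the greatest common divisor of the two degrees is at most three, and whenever $\deg P$ is a prime power times one, two or three. This covers every $\deg P\le 19$, including degrees in which the moment conditions do not imply composition. For all degrees in the range $\deg Q<2\deg P$, the number of periods is shown to be at most the greatest common divisor of the degrees, and equality forces composition. The proofs use poles of arbitrarily high order of the Chen--Fliess series at a large prime.
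\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The center problem of Poincar\'e asks which planar polynomial systems have only closed trajectories near an equilibrium. If the linear part is a rotation and the nonlinearity is homogeneous, then the Cherkas transformation \cite{Ch} reduces the question to one about the Abel equation
\begin{equation}\label{abel}
\dot z(t)=\alpha(t)z^3(t)+\beta(t)z^2(t).
\end{equation}
Since the work of Alwash and Lloyd \cite{AL}, the case of polynomial coefficients has served as a model problem. Throughout, $\alpha,\beta\in\C[t]$ are nonzero, a base point $a\in\C$ is fixed, and
\[
P(t)=\int_a^t\beta,\qquad Q(t)=\int_a^t\alpha,\qquad m=\deg P,\qquad n=\deg Q.
\]
The solution with $z(a)=r$ is a series $z(t)=r+\sum_{k\ge2}a_k(t)r^k$. Devlin expanded the polynomials $a_k$ in iterated integrals \cite{De}, and Ebrahimi-Fard and Gray identified this expansion with an antipode in the Hopf algebra of output feedback \cite{EG}. A point $b$ is a \emph{period} if $a_k(b)=0$ for all $k\ge2$. In particular, $a$ is a period. The equation has a \emph{center} on $[a,b]$ if $b\ne a$ is a period. If $b$ is not a period, then the least $k$ with $a_k(b)\ne0$ is the \emph{multiplicity} of the zero solution.

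A center is guaranteed by the \emph{composition condition}
\begin{equation}\label{cc}
P=\tilde P\circ W,\qquad Q=\tilde Q\circ W,\qquad W(a)=W(b),
\end{equation}
where $\tilde P,\tilde Q,W$ are polynomials. Briskin, Fran\c{c}oise and Yomdin conjectured that \eqref{cc} is also necessary \cite{BFY}, and this was checked by computer in small degrees \cite{BY}. Most later work starts from a limit in which the center equations become moment equations such as $\int_a^bP^i\,dQ=0$, $i\ge0$ \cite{BRY}. These were solved by Pakovich and Muzychuk \cite{PM}. Their solution led to bounds on the dimension of the components of the center set that violate \eqref{cc} \cite{BPY}, and to a proof of the conjecture for real equations that remain centers when $\alpha$ is multiplied by an arbitrary constant \cite{Pa2}. Such arguments do not exclude isolated centers in a given pair of degrees. Gin\'e, Grau and Santallusia did find a center that violates \eqref{cc} \cite{GGS} (see also \cite{Ga}). It has $m=5$ and $n=10$, so it lies on the line $n=2m$, where the two terms of \eqref{abel} balance at infinity.

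The goal here is to prove the conjecture in most degrees below this line. Let $n<2m$ and $g=\gcd(m,n)$. The main result, Theorem~\ref{main}, has two parts.
\begin{enumerate}
\item[(i)] Every center satisfies \eqref{cc} if $g\le3$, or if $m$ is a prime power multiplied by $1$, $2$ or $3$.
\item[(ii)] For all such $m$ and $n$ with $n<2m$, there are at most $g$ periods. If there are exactly $g$, then \eqref{cc} holds for all of them.
\end{enumerate}
Part (i) applies to a proportion $49/(6\pi^2)>0.82$ of the pairs with $n<2m$, and to all such pairs with $m\le19$. This includes $m=6,12,18$, where the moment equations have solutions that violate \eqref{cc}. The conjecture is not settled here in the whole range $n<2m$. The first degree left open is $m=20$.

The method is arithmetic. Integration puts a prime $\ell$ in the denominators of the $a_k$. The use of such denominators to detect nonzero moments appears in \cite{FPYZ}, and the role of the Puiseux exponents of $Q$ with respect to $P$ is modeled on the treatment of moments in \cite{PRY}. The denominators are organized by the substitution $\tau=t^\ell$, a nonlinear version of Frobenius descent for linear differential equations \cite{CD}. The new step is to show that a center makes the poles of \emph{high order} symmetric, and then to read this symmetry off at $t=\infty$. After the preliminaries in Section~\ref{s2}, the normal form in the variable $\tau$ is constructed in Section~\ref{s3}. The symmetry of its poles is proved in Section~\ref{s4}, and the composition condition is derived in Section~\ref{s5}.

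\section{Preliminaries}\label{s2}

\subsection{Chen--Fliess series and periods}

Consider a formal equation $\dot y=\sum_{k\ge1}A_k'(t)y^{k+1}$ with polynomials $A_k$. A term containing $y^{k+1}$ is said to have \emph{order} $k$. The \emph{transition map}
\[
\Phi(t,t')(y)=y+\sum_{k\ge1}\Phi_k(t,t')y^{k+1}
\]
is the value at $t'$ of the solution that equals $y$ at $t$. It satisfies $\Phi(t,t'')=\Phi(t',t'')\circ\Phi(t,t')$. With $X_k=y^{k+1}\partial_y$, Picard iteration gives
\begin{equation}\label{chen}
\Phi(t,t')(y)=y+\sum_{p\ge1}\sum_{k_1,\dots,k_p}X_{k_1}\cdots X_{k_p}(y)
\int_{t\le s_1\le\dots\le s_p\le t'}dA_{k_1}(s_1)\cdots dA_{k_p}(s_p).
\end{equation}
Here $X_{k_1}\cdots X_{k_p}(y)$ is an integer multiple of $y^{k_1+\dots+k_p+1}$. For \eqref{abel} these integers are Devlin's coefficients.

The iterated integral in \eqref{chen} is a polynomial in $(t,t')$ of degree at most $\delta=\sum_i\deg A_{k_i}$, and it is homogeneous if the $A_{k_i}$ are monomials. If the $A_{k_i}$ have coefficients in a ring $R$ in which $1,\dots,\delta$ are invertible, then the integral lies in $(t'-t)^pR[t,t']$. If all $A_k$ are polynomials in $W$, then $\Phi(t,t')$ is the transition map from $W(t)$ to $W(t')$ of the corresponding equation in the variable $W$. This is why \eqref{cc} implies a center.

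Equation \eqref{abel} is called \emph{primitive} if $\C(P,Q)=\C(t)$. By L\"uroth's theorem, one can always write $P=\tilde P\circ W$ and $Q=\tilde Q\circ W$ with polynomials for which the equation defined by $\tilde P,\tilde Q$ is primitive. The periods of \eqref{abel} are the preimages under $W$ of the periods of that equation.

The substitution $y=z/(1+Pz)$ turns \eqref{abel} into
\begin{equation}\label{yeq}
\dot y=\frac{Q'y^3}{1-Py}=\sum_{k\ge2}P^{k-2}Q'\,y^{k+1}.
\end{equation}
From now on $\Phi$ is the transition map of \eqref{yeq}, and $H(t)=\Phi(a,t)$. Since $a_2=P$, the polynomial $P$ vanishes at every period. Hence there are finitely many periods, and $\Phi(b,b')$ is the identity for any two of them.

\subsection{Expansions at infinity}

Assume $n<2m$, and rescale $t$ so that $P$ is monic. The Laurent series $x=P^{1/m}=t+\cdots$ in $1/t$ is a coordinate at infinity. Write
\[
Q=\sum_{j\le n}c_jx^j .
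\]
Let $e>1$ be a divisor of $m$, and let $\zeta$ be a primitive $e$-th root of unity. Define $t^*=\zeta t+\cdots$ by $x(t^*)=\zeta x(t)$, so that $P(t^*)=P(t)$. If the equation is primitive, then $Q(t^*)\ne Q(t)$, since $t$ is a rational function of $P$ and $Q$. In that case the integers
\[
j_e=\max\{j:\ c_j\ne0,\ e\nmid j\},\qquad \kappa_e=2m-j_e\ge1
\]
are well defined.

The \emph{defect} of a term $x^iy^{k+1}$, or $t^iy^{k+1}$, is $km-i$. A lower bound on the defects of a series is the same in both coordinates. Defects add under the products that occur in composition. Hence the series $y+\sum_{k\ge1}f_ky^{k+1}$, where the $f_k$ are Laurent series in $1/x$ and all added terms have positive defect, form a group $\cG$. Congruence modulo terms of defect greater than a given number is compatible with the group law. Since $\int P^{k-2}dQ$ has degree $km-(2m-n)$, formula \eqref{chen} shows that $H\in\cG$.

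\begin{lem}\label{puiseux}
Let \eqref{abel} be primitive with $n<2m$, and write $j=j_e$ and $\kappa=\kappa_e$. Every term $x^iy^{k+1}$ of $H$ with $e\nmid i$ has defect at least $\kappa$. For $k\ge2$, the coefficient of $x^{km-\kappa}y^{k+1}$ in $H$ is $jc_j/(km-\kappa)$. Modulo terms of defect greater than $\kappa$,
\begin{equation}\label{rot}
\Phi(t,t^*)(y)\equiv y+(\zeta^j-1)\sum_{k\ge2}\frac{jc_j}{km-\kappa}\,x^{km-\kappa}y^{k+1}.
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{yeq} reads
\[
x\frac{dH}{dx}=\sum_{k\ge2}\sum_{i\le n}ic_i\,x^{(k-2)m+i}H^{k+1},
\]
and $x^{(k-2)m+i}y^{k+1}$ has defect $2m-i\ge1$. Argue by induction on the order. An exponent not divisible by $e$ can arise on the right in two ways. It can come from an index $i$ with $e\nmid i$. The defect is then at least $\kappa$, with equality only if $i=j$ and $H^{k+1}$ is replaced by $y^{k+1}$. Or it can come from a term of $H$ of lower order whose exponent is not divisible by $e$. The defect is then at least $\kappa+1$. Integration gives the first two claims. It follows that $H(t^*)-H(t)$ has defect at least $\kappa$, and its part of defect $\kappa$ is the added term in \eqref{rot}. Finally, $\Phi(t,t^*)=H(t^*)\circ H(t)^{-1}$.
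\end{proof}

\section{A normal form from the Frobenius map}\label{s3}

This section and the next work under the following hypothesis, which is shown in Section~\ref{s5} to be contradictory.

\medskip\noindent
\textbf{(H)} \emph{Equation \eqref{abel} is primitive, $n<2m$, and its set $T$ of periods has at least two elements. For some divisor $e_0>1$ of $m$, the number $d_0=\gcd(j_{e_0},m)$ satisfies $d_0\le\max\{3,|T|\}$.}
\medskip

Note that $d_0\le m/2$, since $e_0\nmid j_{e_0}$. Put $M=\max_e\kappa_e$, where $e$ runs over the divisors of $m$ greater than one.

Primitivity will be used only through the existence of the $j_e$. Each $c_j$ is a polynomial over $\Q$ in the coefficients of $P$ and $Q$. So the properties needed are polynomial identities over $\Q$ in these coefficients and the points of $T$, together with the nonvanishing of $c_n$, of the $c_{j_e}$, and of the differences of the points of $T$. By the Nullstellensatz, the $\Q$-algebra generated by these data and the inverses of the nonzero quantities has a homomorphism to $\overline\Q$. It may therefore be assumed that all data lie in a number field $K$ containing the $m$-th roots of unity.

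Let $C\ge2$ be an integer, to be fixed in Section~\ref{s4} independently of the prime $\ell$ chosen next. Since $j_{e_0}/d_0$ is invertible modulo $m/d_0$, Dirichlet's theorem gives arbitrarily large primes $\ell$ with
\begin{equation}\label{class}
d_0\ell\equiv j_{e_0}\pmod m .
\end{equation}
In everything that follows, $\ell$ is such a prime, sufficiently large in terms of $C$ and the data. Let $\cO$ be the local ring of $K$ at a prime above $\ell$, let $\F$ be its residue field, and let $v$ be its valuation. A bar denotes reduction to $\F$. Since $\ell$ is large, it generates the maximal ideal, so $v$ takes integer values and $v(\ell)=1$. The data are integral, and the nonzero quantities above are units. The series $x(t)$ and $t(x)$ are integral, so the integrality of a series can be tested in either coordinate. Terms of order greater than $N=C\ell$ are ignored.

\begin{lem}\label{nf}
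There is a series $\gamma(t)\in\cG$ with coefficients in $\cO[t]$ such that the substitution $u=\gamma(t)(y)$, $\tau=t^\ell$ transforms \eqref{yeq} into
\begin{equation}\label{frob}
\frac{du}{d\tau}=\frac1\ell\sum_{k\ge1}F_k'(\tau)u^{k+1}.
\end{equation}
Here $F_k\in\tau\cO[\tau]$, $\ell\deg F_k<km$, and every nonzero coefficient of $F_k$ is a unit.
\end{lem}

\begin{proof}
Suppose the equation has been brought to the form $\dot u=\sum_ib_i(t)u^{i+1}$, where $b_i\in\cO[t]$, $\deg(tb_i)<im$, and $b_i=t^{\ell-1}F_i'(t^\ell)$ for $i<k$. This is true of \eqref{yeq} for $k=1$. The polynomial $\int_0^tb_k$ has degree less than $km<\ell^2$. So its coefficients have valuation at least $-1$, and they are integral unless the exponent is divisible by $\ell$. Separating the integral monomials from the others gives
\[
\int_0^tb_k=\gamma_k(t)+\ell^{-1}F_k(t^\ell).
\]
The substitution $u\mapsto u-\gamma_ku^{k+1}$ and its inverse are integral elements of $\cG$. It leaves $b_i$ unchanged for $i<k$, replaces $b_k$ by $t^{\ell-1}F_k'(t^\ell)$, and preserves integrality and the degree bounds.
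\end{proof}

Let $\Psi$ be the transition map of \eqref{frob}. Then
\begin{equation}\label{gauge}
\Phi(t,t')=\gamma(t')^{-1}\circ\Psi(t^\ell,t'^\ell)\circ\gamma(t).
\end{equation}
The set $S=\{b^\ell:b\in T\}$ has $|T|$ elements, which are distinct modulo $\ell$. By \eqref{gauge},
\begin{equation}\label{int}
\Psi(\sigma,\sigma')\ \text{is integral for all }\sigma,\sigma'\in S.
\end{equation}
This is the only consequence of the center condition that will be used.

A nonzero monomial $\mu\tau^i$ of $F_k$ is called a \emph{letter} of order $k$, degree $i$ and defect $km-i\ell\ge1$. Formula \eqref{chen} expands $\Psi$ as a sum over words in these letters. All total degrees are less than $Cm<\ell$. So a word of length $p$ contributes a homogeneous element of $\ell^{-p}(\tau'-\tau)^p\cO[\tau,\tau']$ to the coefficient $\Psi_k$, where $k$ is its total order.

The next result locates the first letter. Put $\epsilon=1/(2m)$.

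\begin{prop}\label{lead}
Not all $F_k$ vanish. Let $k_0$ be the least index with $F_{k_0}\ne0$, and put $d=\deg F_{k_0}$ and $\kappa_0=k_0m-d\ell$. Then
\[
2\le d\le m/2,\qquad d\mid m,\qquad 1\le\kappa_0\le M,
\]
and either $d=|S|$ or $d=3$. Moreover, there is a monic $V\in\cO[\tau]$ of degree $d$, vanishing on $S$, such that $\bar F_k\in\F\bar V+\F$ for all $k\le(1+\epsilon)k_0$.
\end{prop}

\begin{proof}
Write $j=j_{e_0}$ and $\kappa=\kappa_{e_0}$. By \eqref{class}, $k_1=(d_0\ell+\kappa)/m$ is an integer. By Lemma~\ref{puiseux}, the coefficient of $x^{d_0\ell}y^{k_1+1}$ in $H$ is $jc_j/(d_0\ell)$, which is not integral. So \eqref{gauge} shows that $k_0$ exists and $k_0\le k_1$. In particular $d\le d_0$.

For $k<2k_0$ one has $\Psi_k(\sigma,\sigma')=\ell^{-1}(F_k(\sigma')-F_k(\sigma))$. By \eqref{int}, $\bar F_k$ is constant on $S$. Since $\bar F_{k_0}$ has degree $d\ge1$, this gives
\[
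2\le|S|\le d\le d_0\le\max\{3,|S|\}.
\]
It is claimed that
\begin{equation}\label{prop}
\bar F_k\in\F\bar F_{k_0}+\F\qquad\text{if }k<2k_0\text{ and }km<(d_0+1)\ell .
\end{equation}
These $F_k$ have degree at most $d_0$, so the claim is clear if $d_0=|S|$.

Otherwise $S=\{\sigma,\sigma'\}$ and $d_0=3$, so $m\ge6$. Put $f_k=\bar F_k-\bar F_k(\sigma)$, and let $k$ be the first index at which \eqref{prop} fails. Only words of length at most two contribute to $\Psi_{k_0+k}$. By \eqref{chen} and \eqref{int},
\[
0=\sum_{k'+k''=k_0+k}(k''+1)\int_\sigma^{\sigma'}f_{k'}\,df_{k''}
=(k-k_0)\int_\sigma^{\sigma'}f_{k_0}\,df_k
\]
in $\F$. Indeed, in all terms with $k',k''<k$ both factors are multiples of $f_{k_0}$, and those integrals vanish. Also $0<k-k_0<\ell$. The polynomials of degree at most three that vanish on $S$ are spanned by $f=(\tau-\sigma)(\tau-\sigma')$ and $(\tau-\sigma)f$. The alternating form $\int_\sigma^{\sigma'}f_1\,df_2$ takes the nonzero value $(\sigma'-\sigma)^5/60$ on this basis. Hence $f_k$ is a multiple of $f_{k_0}$, a contradiction. This proves \eqref{prop}.

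If $d=d_0$, then $d\mid m$, and $k_0\le k_1$ gives $\kappa_0\le\kappa$.

The remaining case is $d=|S|=2$ and $d_0=3$. Here $k_1m<4\ell<2k_0m$. By \eqref{prop}, and because nonzero coefficients are units, $\deg F_k\le2$ for all $k\le k_1$. So in orders up to $k_1$, the series $\Psi(a^\ell,t^\ell)$ differs from the identity by terms of defect at least $\kappa_0$. By \eqref{gauge}, all terms of $H$ of order at most $k_1$ and defect less than $\kappa_0$ are integral. The nonintegral term found above has defect $\kappa$, so $\kappa_0\le\kappa$. Equality would give $2\ell\equiv3\ell\pmod m$, which is impossible. On the other hand, \eqref{gauge} shows that the coefficient of $x^{2\ell}y^{k_0+1}$ in $H$ is not integral, and hence nonzero. Its defect is $\kappa_0<\kappa$, so Lemma~\ref{puiseux} gives $e_0\mid2\ell$. Therefore $e_0=2$, and again $d\mid m$.

If $d=|S|$, take $V=\prod_{\sigma\in S}(\tau-\sigma)$. Otherwise $d=3$ and $|S|=2$, and $V$ is this product multiplied by a lift of the remaining monic linear factor of $\bar F_{k_0}-\bar F_{k_0}(\sigma)$. The last assertion follows from \eqref{prop}, since $(1+\epsilon)k_0m<(d+1)\ell$.
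\end{proof}

In particular, $2\ell/m<k_0<\ell$.

\section{Symmetry of the poles from the center condition}\label{s4}

The first ingredient is a uniform form of two known results on moments.

\begin{lem}\label{mom}
For every $D$ there is an integer $J(D)$ with the following property over all fields of sufficiently large characteristic. Let $V$ be monic of degree $d\le m$. Let $S$ be a set of at least two distinct roots of $V$, with $|S|=d$ or $d=3$. If $\deg G\le D$ and
\[
\int_\sigma^{\sigma'}V^i\,dG=0\qquad\text{for }0\le i\le J(D)\text{ and }\sigma,\sigma'\in S,
\]
then $G$ is a polynomial in $V$.
\end{lem}

\begin{proof}
First work over $\C$, and assume that the integrals vanish for all $i\ge0$. By \cite{PM}, $G$ is a sum of polynomials, each of which satisfies the composition condition with $V$ on $[\sigma,\sigma']$. If $d=3$, then a right factor of $V$ that identifies two points has degree three, so $G\in\C[V]$.

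If $\sigma$ and $\sigma'$ are not critical points of $V$, then $G$ itself satisfies the composition condition with $V$ on $[\sigma,\sigma']$, by \cite{Chr}. When $|S|=d$, this applies to all pairs in $S$. A polynomial generator of $\C(V,G)$ is then constant on $S$, so it has degree $d$. Again $G\in\C[V]$.

The integrals are polynomials over $\Q$ in the points of $S$ and the coefficients of $V$ and $G$. By Hilbert's basis theorem, finitely many of them suffice. The resulting implication is a first-order statement true over $\C$. It therefore holds over algebraically closed fields of large characteristic, and hence over their subfields.
\end{proof}

Return to $V$ and $S$ from Proposition~\ref{lead}, and put
\[
A=\cO[\tau,\tau']/(V(\tau')-V(\tau)).
\]
This is a free $\cO[\tau]$-module with basis $1,\tau',\dots,\tau'^{d-1}$. For $f\in A\otimes K$, let $v(f)$ be the largest integer $s$ with $f\in\ell^sA$. The same notation is used for polynomials over $K$. Define the \emph{weight} of a term $fu^{k+1}$ to be
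\[
v(f)+k/k_0 .
\]
The weight of a product arising in a composition is at least the sum of the weights of its factors. By Proposition~\ref{lead}, equation \eqref{frob} has the form
\begin{equation}\label{split}
\frac{du}{d\tau}=V'(\tau)\,\theta(u)+\eta(\tau,u),\qquad
\theta=\frac1\ell\sum_{k_0\le k\le(1+\epsilon)k_0}\lambda_ku^{k+1},
\end{equation}
with $\lambda_k\in\cO$. The terms of $\theta$ have nonnegative weight. The terms of $\eta$ have weight at least $\epsilon$ and valuation at least $-1$.

Let $\phi=\sum_k\phi_ku^{k+1}$ be the image of $\Psi(\tau,\tau')(u)-u$ over $A\otimes K$. It measures the failure of \eqref{frob} to factor through $V$. The key fact is that its terms of bounded weight have bounded order, on the scale $k_0$.

\begin{prop}\label{over}
For every nonnegative multiple $\delta$ of $\epsilon$ there is a number $R(\delta)$, depending only on $\delta$ and $m$, with the following property. If $\ell$ is large in terms of $\delta$, $C$ and the data, then
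\[
v(\phi_k)+k/k_0>\delta\qquad\text{for }R(\delta)k_0<k\le N.
\]
\end{prop}

\begin{proof}
Expand $\Psi$ by \eqref{chen}, using the splitting \eqref{split}. The words that do not involve $\eta$ add up to the flow of $\theta$ for the time $V(\tau')-V(\tau)$, which is zero in $A$. Hence every term of $\phi$ has weight at least $\epsilon$, and one can take $R(0)=0$.

Assume the claim for $\delta$, with $R=R(\delta)$. Call a term \emph{negligible} if its weight exceeds $\delta+\epsilon$. Consider a product of at least two terms of $\phi$ or $\eta$, and at most one term of $\theta$. If it is not negligible, then it has at most $1+\delta/\epsilon$ factors from $\phi$ and $\eta$, each of weight at most $\delta$. The factors from $\phi$ have order at most $Rk_0$, and those from $\eta$ have order at most $(\delta+1)k_0$. So the product has order at most $R_1k_0$, where
\[
R_1=(1+\delta/\epsilon)(R+\delta+2)+2 .
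\]
Integral terms, and single terms of $\eta$, are also negligible in orders above $R_1k_0$. Write $\approx$ for congruence modulo negligible terms in orders above $R_1k_0$.

Let $\Tr$ denote summation over the $d$ roots $\tau'$ of $V(\tau')=V(\tau)$, and put
\[
\xi(\tau,u)=\frac1d\Tr\phi=\sum_k\xi_k(\tau)u^{k+1}.
\]
The trace maps $A$ to $\cO[\tau]$ and does not raise degrees. So $\deg\xi_k\le km/\ell$, and each term of $\xi$ has at least the weight of the corresponding term of $\phi$.

Restrict the identity $\Psi(\tau,\tau'')=\Psi(\tau',\tau'')\circ\Psi(\tau,\tau')$ to $V(\tau)=V(\tau')=V(\tau'')$. It gives $\phi(\tau,\tau'')\approx\phi(\tau,\tau')+\phi(\tau',\tau'')$. Averaging over $\tau''$ and then using \eqref{int} yields
\begin{equation}\label{cob}
\phi(\tau,\tau')\approx\xi(\tau)-\xi(\tau'),\qquad
\xi(\sigma)\approx\xi(\sigma')\quad(\sigma,\sigma'\in S).
\end{equation}

Next, let $\Theta(\tau,u)$ be the right-hand side of \eqref{split}. Then $\partial_{\tau'}\Psi=\Theta(\tau',\Psi)$ and $\partial_\tau\Psi=-\Theta(\tau,u)\partial_u\Psi$. Therefore
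\[
\partial_\tau\xi=\frac1d\Tr\left(\frac{V'(\tau)}{V'(\tau')}\,\Theta(\tau',u+\phi)-\Theta(\tau,u)(1+\partial_u\phi)\right).
\]
By Lagrange interpolation, $\Tr(f/V'(\tau'))$ is the coefficient of $\tau'^{d-1}$ in $f\in A$. So this operation also preserves integrality. Discarding the terms that involve $\eta$ and the terms nonlinear in $\phi$ gives
\begin{equation}\label{lin}
\partial_\tau\xi\approx V'(\tau)L\xi,\qquad Lf=(\partial_u\theta)f-\theta\,\partial_uf .
\end{equation}

Put $D=(R_1+\delta+2)m$, and fix $k$ with
\[
(R_1+\delta+1+J(D))k_0<k\le N.
\]
Let $I$ be the largest integer with $k-Ik_0>(R_1+\delta+1)k_0$. Then $I\ge J(D)$. For a series $f=\sum_hf_hu^{h+1}$ and $i\le I$, the coefficient of $u^{k+1}$ in $L^if$ is a combination of the $f_h$ with $h\le k-ik_0$, with coefficients in $\ell^{-i}\cO$. The weight of the contribution of $f_h$ exceeds that of $f_hu^{h+1}$ by at least $(k-ik_0-h)/k_0$. If all terms of $f$ have nonnegative weight, then the contributions with $h\le R_1k_0$ are negligible.

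Let $\xi^{(i)}$ be the coefficient of $u^{k+1}$ in $L^i\xi$. Apply the last observation to $\xi$, to $\partial_\tau\xi-V'L\xi$, and to $\xi(\sigma)-\xi(\sigma')$. By the induction hypothesis, $\xi^{(i)}u^{k+1}$ has weight greater than $\delta$. By \eqref{cob} and \eqref{lin}, both
\[
\big(\partial_\tau\xi^{(i)}-V'\xi^{(i+1)}\big)u^{k+1}
\quad\text{and}\quad
\big(\xi^{(i)}(\sigma)-\xi^{(i)}(\sigma')\big)u^{k+1}
\]
are negligible. Let $s$ be the largest integer with $s+k/k_0\le\delta+\epsilon$. Since valuations are integers and $\epsilon<1$, the polynomials $\ell^{-s}\xi^{(i)}$ are integral. Their reductions $G_0,\dots,G_I\in\F[\tau]$ satisfy
\[
G_i'=\bar V'G_{i+1}\quad(i<I),\qquad G_i(\sigma)=G_i(\sigma')\quad(i\le I).
\]
All of them have degree at most $Cm$, and $\deg G_I\le(k-Ik_0)m/\ell\le D$.

Since $\bar V$ vanishes on $S$, repeated integration by parts gives
\[
\int_\sigma^{\sigma'}\bar V^i\,dG_I=(-1)^i\,i!\,\big(G_{I-i}(\sigma')-G_{I-i}(\sigma)\big)=0,\qquad 0\le i\le J(D).
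\]
By Lemma~\ref{mom}, $G_I\in\F[\bar V]$. All degrees are less than $\ell$, so integrating $I$ times shows that $G_0\in\F[\bar V]$. Hence $(\xi_k(\tau)-\xi_k(\tau'))u^{k+1}$ is negligible over $A\otimes K$. By \eqref{cob}, so is $\phi_ku^{k+1}$. Thus one can take $R(\delta+\epsilon)=R_1+\delta+1+J(D)$.
\end{proof}

The constant $C$ can now be fixed. Put
\[
\Lambda=M+1,\qquad B=2M+2\Lambda m,\qquad r=\lfloor R(B)\rfloor+1,\qquad C=B+1+r .
\]
None of these numbers depends on $\ell$. The next result turns Proposition~\ref{over} into a symmetry at infinity.

\begin{prop}\label{sym}
Every letter of degree at most $m$ and defect at most $M$ has degree divisible by $d$.
\end{prop}

\begin{proof}
Define the \emph{height} of a letter of degree $i$ and defect $\kappa$ to be
\[
\kappa-\kappa_0+\Lambda(i-d).
\]
The leading monomial $\lambda\tau^d$ of $F_{k_0}$ has height zero. Every other letter has positive height. For $i>d$ this holds because $\Lambda>\kappa_0$. For $i\le d$ and order $k$, the height equals $(k-k_0)m+(d-i)(\ell-\Lambda)$.

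Suppose the claim fails. Among all letters of degree not divisible by $d$, choose one of least height $h^*$. Write it as $\mu\tau^{i^*}$, with order $k^*$ and defect $\kappa^*$. Then $h^*\le M+\Lambda m$, so $i^*\le B$ and $\kappa^*\le B$. Put
\[
k=k^*+rk_0\le N,\qquad i=i^*+rd .
\]
Since $km-i\ell=\kappa^*+r\kappa_0<\ell$, the polynomial $\Psi_k$ has degree at most $i$. Let $\Pi(\tau,\tau')$ be its homogeneous part of degree $i$. It is the sum of the contributions of the words of total order $k$ and total degree $i$.

In such a word of length $p$, the heights add up to
\[
h^*+(r+1-p)(\kappa_0+\Lambda d).
\]
Since $d\nmid i$, at least one letter has degree not divisible by $d$, and hence height at least $h^*$. So $p\le r+1$. If $p=r+1$, then the word consists of $r$ copies of $\lambda\tau^d$ and one further letter, which must be $\mu\tau^{i^*}$. All shorter words contribute elements of $\ell^{-r}\cO[\tau,\tau']$.

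Let $\zeta$ be a primitive $d$-th root of unity, and put $X=\lambda\ell^{-1}X_{k_0}$ and $Y=\mu\ell^{-1}X_{k^*}$. By \eqref{chen}, the words in these two letters that are linear in $Y$ contribute
\[
\int_1^\zeta e^{(s^d-1)X}\,Y\,e^{(\zeta^d-s^d)X}(u)\,d(s^{i^*})
=\int_1^\zeta\big(e^{(s^d-1)\operatorname{ad}X}Y\big)(u)\,d(s^{i^*})
\]
to $\Psi(1,\zeta)$. Now $[X_h,X_{h'}]=(h'-h)X_{h+h'}$, and
\[
\int_1^\zeta(s^d-1)^r\,d(s^{i^*})=(\zeta^{i^*}-1)\,\frac{(-d)^r\,r!}{\prod_{h=1}^r(i^*+hd)} .
\]
Therefore
\begin{equation}\label{top}
\Pi(1,\zeta)\equiv(\zeta^{i^*}-1)\,\frac{(-d\lambda)^r\mu}{\ell^{r+1}}\prod_{h=1}^r\frac{k^*+(h-2)k_0}{i^*+hd}\pmod{\ell^{-r}\cO}.
\end{equation}

Every factor in \eqref{top}, other than $\ell^{-r-1}$, is a unit. Only the numerators in the product need an argument. One has
\[
m\big(k^*+(h-2)k_0\big)\equiv\kappa^*+(h-2)\kappa_0\pmod\ell ,
\]
and the integer on the right is bounded independently of $\ell$. It is positive for $h\ge2$. For $h=1$ it is nonzero, because $\kappa^*=\kappa_0$ would imply $i^*\equiv d\pmod m$, whereas $d\mid m$ and $d\nmid i^*$. Hence $v(\Pi(1,\zeta))=-r-1$.

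Division of $\Psi_k$ by $V(\tau')-V(\tau)$ with respect to $\tau'$ does not raise the total degree. It changes the part of degree $i$ by a multiple of $\tau'^d-\tau^d$, which vanishes at $(1,\zeta)$. So $v(\phi_k)\le-r-1$, and
\[
v(\phi_k)+k/k_0\le k^*/k_0-1<B .
\]
Since $k>R(B)k_0$, this contradicts Proposition~\ref{over}.
\end{proof}

\section{The composition condition from the normal form}\label{s5}

The main result is the following.

\begin{thm}\label{main}
Let $n<2m$ and $g=\gcd(m,n)$.
\begin{enumerate}
\item[(i)] Suppose that $g\le3$, or that $m=cp^s$ with $p$ prime, $s\ge0$ and $c\in\{1,2,3\}$. Then \eqref{abel} has a center on $[a,b]$ if and only if the composition condition \eqref{cc} holds.
\item[(ii)] For all $m$ and $n$ with $n<2m$, equation \eqref{abel} has at most $g$ periods. If it has exactly $g$ periods $b_1,\dots,b_g$, then $P$ and $Q$ are polynomials in $(t-b_1)\cdots(t-b_g)$.
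\end{enumerate}
\end{thm}

Every integer $m\le19$ has the form required in (i). Since $g\le n$, part (i) also covers $\deg\alpha\le2$ with $\beta$ of any positive degree.

\begin{exam}\upshape
Let $T_k$ denote the Chebyshev polynomials, and let $[a,b]=[-\sqrt3/2,\sqrt3/2]$. Up to additive constants, take $P=T_6$ and $Q=T_2+T_3$. All moments $\int_a^bP^i\,dQ$ vanish, but \eqref{cc} fails \cite{Pa1}. So for $m=6$ the moment equations alone cannot give the conjecture. Theorem~\ref{main} shows that no equation with $m=6$ and $n\le11$ has a center unless \eqref{cc} holds.
\end{exam}

The theorem also bears on the maximal multiplicity $\mu_{\max}$ studied in \cite{AL,De}.

\begin{cor}
There is an algorithm which, given $m$ and $n$ as in Theorem~\ref{main}(i), computes the largest finite multiplicity $\mu_{\max}$ of the zero solution on $[0,1]$ among the equations with $\deg P=m$ and $\deg Q=n$.
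\end{cor}

\begin{proof}
Condition \eqref{cc} is a first-order condition on the coefficients, since $\deg W$ divides $g$. For $k=2,3,\dots$, decide by quantifier elimination whether $a_2(1)=\dots=a_k(1)=0$ implies \eqref{cc}. By Hilbert's basis theorem and Theorem~\ref{main}, the answer is eventually yes. The first such $k$ is $\mu_{\max}$.
\end{proof}

The proof of the theorem rests on the following statement about primitive equations, which holds in all degrees with $n<2m$.

\begin{prop}\label{prim}
Let \eqref{abel} be primitive with $n<2m$, and suppose that its set $T$ of periods has at least two elements. Then
\[
\gcd(j_e,m)>\max\{3,|T|\}
\]
for every divisor $e>1$ of $m$.
\end{prop}

\begin{proof}
Otherwise (H) holds, and Sections~\ref{s3} and~\ref{s4} apply. By Proposition~\ref{lead}, $d>1$ is a divisor of $m$. Put $j=j_d$ and $\kappa=\kappa_d\le M$. Let $\zeta$ be a primitive $d$-th root of unity, with the associated series $t^*$. Choose $i\in\{1,\dots,m\}$ with $i\ell\equiv j\pmod m$, and put $k=(i\ell+\kappa)/m\le N$. By \eqref{rot}, the coefficient of $x^{i\ell}y^{k+1}$ in $\Phi(t,t^*)$ is
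\begin{equation}\label{pole}
(\zeta^j-1)\,\frac{jc_j}{i\ell},
\end{equation}
which is not integral. This term has order $k$ and defect $\kappa$.

Now work modulo terms of order greater than $k$ or defect greater than $\kappa$. With $\tau_1=(\zeta t)^\ell$, formula \eqref{gauge} gives
\[
\Phi(t,t^*)=\gamma(t^*)^{-1}\circ\Psi\big(\tau_1,(t^*)^\ell\big)\circ\Psi(t^\ell,\tau_1)\circ\gamma(t).
\]
All four factors lie in $\cG$, and the outer two are integral. Letters of order greater than $k$ or defect greater than $\kappa$ can be omitted. The remaining letters have degree at most $m$, so by Proposition~\ref{sym} they are monomials in $\tau^d$. Since $\tau_1^d=(t^\ell)^d$, it follows that $\Psi(t^\ell,\tau_1)$ is congruent to the identity.

For the remaining factor, note that $t^*$ is an integral Laurent series and that $t^*-\zeta t$ has degree at most zero. Hence
\[
(t^*)^\ell=\tau_1+\ell f+\rho,
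\]
where $f$ and $\rho$ are integral, $\deg f\le\ell$ and $\deg\rho\le0$. Omitting $\rho$ changes $\Psi(\tau_1,(t^*)^\ell)$ only by terms of defect at least $\ell>\kappa$. A word of length $p$ contributes an element of $\ell^{-p}(\tau'-\tau)^p\cO[\tau,\tau']$, so $\Psi(\tau_1,\tau_1+\ell f)$ is integral.

Therefore every term of $\Phi(t,t^*)$ of order at most $k$ and defect at most $\kappa$ is integral. This contradicts \eqref{pole}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $P=\tilde P\circ W$ and $Q=\tilde Q\circ W$, where the equation defined by $\tilde P,\tilde Q$ is primitive. Put $w=\deg W$, $\tilde m=m/w$, $\tilde n=n/w$ and $\tilde g=g/w$. Let $\tilde T$ be the set of periods of the primitive equation with base point $W(a)$. The set of periods of \eqref{abel} is $T=W^{-1}(\tilde T)$.

Suppose that $|\tilde T|\ge2$. Then $\tilde m\ge2$, since $\tilde P$ vanishes on $\tilde T$. Apply Proposition~\ref{prim} to the primitive equation with $e=\tilde m$. If $\tilde m\nmid\tilde n$, then $j_e=\tilde n$, and otherwise $\tilde g=\tilde m$. In both cases $\gcd(j_e,\tilde m)\le\tilde g$. Hence
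\begin{equation}\label{gt}
\tilde g>\max\{3,|\tilde T|\}.
\end{equation}

For (i), a center that violates \eqref{cc} has $W(a)\ne W(b)$, so $|\tilde T|\ge2$. If $g\le3$, this contradicts \eqref{gt}. Suppose instead that $m=cp^s$ with $c\le3$. By \eqref{gt}, $\tilde m\ge4$, so $p\mid\tilde m$. The number $\gcd(j_p,\tilde m)$ is prime to $p$, and therefore divides $c$. This contradicts Proposition~\ref{prim} with $e=p$. The converse implication was noted in Section~\ref{s2}.

For (ii), if $|\tilde T|\ge2$, then \eqref{gt} gives $|T|\le w|\tilde T|<w\tilde g=g$. If $|\tilde T|=1$, then $T$ is the set of roots of $W-W(a)$, and $|T|\le w\le g$. So $|T|=g$ only if $w=g$ and $W-W(a)$ is a constant multiple of $\prod_{b\in T}(t-b)$.
\end{proof}

The bound three enters through Proposition~\ref{lead} and Lemma~\ref{mom}. For larger $d_0$, the first letter could have degree less than $d_0$ and defect comparable to $\ell$, and the proof of Proposition~\ref{sym} does not apply to such a letter.

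\end{document}
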